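# How many mirrors does a threefold have?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the genus zero Gromov–Witten invariants of a Calabi–Yau threefold, unless they all vanish, determine its mirror variation of Hodge structure up to an algebraic correspondence. In fact, all mirrors are pull-backs of a single one. For one modulus no geometry is needed: the differential operators with a given non-constant Yukawa coupling are rational pull-backs of one operator. This proves a conjecture of Almkvist, van Straten and Zudilin for all non-constant couplings. We also prove that non-proportional couplings with geometric mirrors are algebraically independent, together with their derivatives.

Mirror symmetry computes the numbers of rational curves on one variety from the periods of another. The computation is local, and it is insensitive to an analytic change of coordinates on the space of parameters. So it is far from clear that the numbers remember the algebraic family that produced them.

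Different Picard–Fuchs equations often do give the same numbers; Batyrev and Kreuzer [BK] met several instances, related by rational substitutions. Almkvist, van Straten and Zudilin [ASZ] found algebraic transformations between many Calabi–Yau equations, and conjectured that such a transformation exists whenever the Yukawa couplings coincide. It is known that a transformation exists in power series [Bo, Proposition 3.23] and that it satisfies a Schwarzian equation [AM]. The closest work in the direction of algebraicity that we know is [Z]. Using differential identities of Klemm, Lian, Roan and Yau [KLRY], it shows that the mirror map of the quintic is algebraic over the differential field of the Yukawa coupling, and that the coupling has differential order seven.

We treat operators of any order and threefolds with any number of moduli. Theorem 1 proves the conjecture in a stronger form, except in the degenerate case of a constant coupling. Theorem 2 is the uniqueness of the mirror of a threefold; its existence is assumed. Theorem 3 shows that any algebraic differential relation linking two couplings already forces them to be proportional.

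## 1. The case of one modulus

Let $D$ be a linear differential operator of order $n\ge3$ over $\mathbb C(z)$ with a regular singularity at $z=0$, all exponents there being zero. Its Frobenius solutions are the coefficients of
$$
f(z;H)=f_0+f_1H+\dots+f_{n-1}H^{n-1}=z^H(1+O(z)),\qquad H^n=0 .
$$
Put $t=f_1/f_0$ and $q=e^t$. The inverse function $z(q)=q+O(q^2)$ is the *mirror map*, and
$$
J(t)=\frac{f(z;H)}{f_0(z)}=e^{tH}\Bigl(1+\sum_{d\ge1}J_dq^d\Bigr),\qquad J_d\in(H^2).
\tag{1}
$$
A Calabi–Yau operator is, among other things, self-dual and Fuchsian with rational exponents (see [Bo, Section 3]). In order four, self-duality gives
$$
J=1+tH+\Phi'H^2+(t\Phi'-2\Phi)H^3,\qquad \Phi=\frac{t^3}6+\sum_{d\ge1}N_dq^d,
$$
and $K=\Phi'''$ is the *Yukawa coupling*. Thus $K$ and $J$ determine each other, and $K$ is constant precisely when $J=e^{tH}$.

If $D_1$ and $D_2$ have the same $J$, their solutions are related by
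$$
f^{(1)}(z;H)=m(z)\,f^{(2)}(\varphi(z);H),\qquad \varphi(z)=z_2(q_1(z)),
\tag{2}
$$
where $m$ and $\varphi$ are convergent power series.

**Theorem 1.** *Let $J\ne e^{tH}$ be the series* (1) *of some operator. There is an operator $D_0$ of order $n$ over $\mathbb C(u)$ with the following property. For every operator $D$ with the series $J$, there is a non-constant $\pi\in\mathbb C(z)$ such that the solutions of $D$ are, up to a common factor, the solutions of $D_0$ at $u=\pi(z)$.*

*In* (2) *one has $\pi_1=\pi_2\circ\varphi$, so $\varphi$ is algebraic. The factor $m$ is algebraic if the Wronskians of $D_1$ and $D_2$ are algebraic, in particular for Calabi–Yau operators.*

The proof is given in Section 4.

*Remark.* The assumption $J\ne e^{tH}$ is necessary. Take the symmetric cube of a second order operator whose mirror map $z(q)$ is modular, and the operator obtained from it by doubling the variable. Both have $K=1$. Their mirror maps $z(q)$ and $\frac12z(2q)$ have the natural boundaries $|q|=1$ and $|q|=\frac12$, so $\varphi$ is transcendental. Whether two Calabi–Yau operators with $K=1$ are always related by an algebraic transformation that is allowed to change $q$ is a question about second order equations. We do not answer it.

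## 2. Period systems and mirrors

A *period system* consists of a smooth irreducible complex algebraic variety $S$ of dimension $h\ge1$ and an $n\times n$ matrix $\Omega$ of regular one-forms with $d\Omega+\Omega\wedge\Omega=0$. Let $e$ be the first basis vector of $\mathbb C^n$. Each invertible local solution of $dY=Y\Omega$ defines a *period map*
$$
p=[Ye]\in\mathbb P^{n-1}.
$$
We require $p$ to be an immersion whose image lies in no hyperplane.

We freely shrink $S$ to a dense open subset. We may also replace $Y$ by $YB$, where $B\in GL_n(\mathbb C(S))$ and $Be=e$, or subtract from $\Omega$ its scalar part. Neither change affects the period maps. An operator $D$ gives a period system through its Wronskian matrix.

Next, let $R=\bigoplus R_k$ be a finite-dimensional graded commutative algebra with $R_0=\mathbb C$, generated by $R_1=\mathbb C^h$. Consider a series
$$
J(t)=e^t\Bigl(1+\sum_{\beta\in\mathbb Z^h\setminus\{0\}}J_\beta\,e^{\beta\cdot t}\Bigr),\qquad t\in R_1,\quad J_\beta\in R_{\ge2},
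\tag{3}
$$
that converges on a tube $T$, the set of $t$ with real part in a given convex open set. Its *support* is the set of $\beta$ with $J_\beta\ne0$. We write $q_a=e^{t_a}$ and $\partial_a=\partial/\partial t_a$.

An expansion $\sum P_\beta(t)e^{\beta\cdot t}$, with polynomials $P_\beta$ of bounded degree, determines its coefficients. In particular, the components of $J$ are linearly independent, because those of $e^t$ are. The components of degrees $0$ and $1$ are $1,t_1,\dots,t_h$.

A *mirror* of $J$ is a period system $S$ of dimension $h$ together with a meromorphic map $z\colon T\to S$, periodic under $2\pi i\mathbb Z^h$, such that
$$
p(z(t))=[J(t)]
$$
for some period map $p$ and some identification $\mathbb C^n\simeq R$. Mirrors that are being compared are understood to be defined on a common tube.

We say that $J$ is of *threefold type* if $R=R_0\oplus\dots\oplus R_3$ has Poincaré duality, with trace $\int\colon R_3\simeq\mathbb C$, and
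$$
J_\beta=N_\beta\,(\beta-2\,\mathrm{pt}),\qquad N_\beta\in\mathbb C .
$$
Here $\beta$ is regarded as an element of $R_2=R_1^*$, and $\int\mathrm{pt}=1$. The components of $J$ are then
$$
1,\quad t_a,\quad \partial_a\Phi,\quad \sum_at_a\partial_a\Phi-2\Phi,
\qquad\text{where}\quad
\Phi=\frac16\int t^3+\sum_\beta N_\beta e^{\beta\cdot t}
\tag{4}
$$
is the *prepotential*.

The main example comes from a projective Calabi–Yau threefold $X$ with $h^{1,0}=h^{2,0}=0$. There $R=H^{\rm even}(X,\mathbb C)$, and the $N_\beta$ are the genus zero Gromov–Witten invariants.

A mirror of a series of threefold type is *geometric* if $S$ carries a polarized integral variation of Hodge structure with Hodge numbers $(1,h,h,1)$, and $p$ is given by the line $F^3$ in a flat frame. This is a weak form of the Hodge-theoretic mirror symmetry of [Mo]. The Hodge bundles and the connection are algebraic [Sc]. Choosing a symplectic algebraic frame whose first vector spans $F^3$, we may assume that $\Omega$ has values in $\mathfrak{sp}_{2h+2}$.

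## 3. Comparison of germs

For an immersion $p$ into $\mathbb P^{n-1}$, let $\mathfrak s\subset\mathfrak{sl}_n$ be the Lie algebra of projective vector fields tangent to its image. In terms of a vector representing $p$, it consists of the traceless $A$ with
$$
Ap\wedge p\wedge\partial_1p\wedge\dots\wedge\partial_hp=0 .
$$
This identity survives analytic continuation. For a period system, therefore, $\mathfrak s$ is normalized by the monodromy group, and its vanishing does not depend on the point or on the branch.

**Lemma 1.** *For a series* (3), *multiplication by $a\in R_1$ belongs to $\mathfrak s$ if and only if $a\cdot\beta=0$ for all $\beta$ in the support. One has $\mathfrak s=0$ if and only if the support spans $\mathbb C^h$.*

*Proof.* Let $r=r_1+r'$ with $r_1\in R_1$ and $r'\in R_{\ge2}$. Multiplication by $r$ lies in $\mathfrak s$ if and only if $rJ=\lambda J+\sum\xi_a\partial_aJ$ for some functions $\lambda,\xi_a$. The components of degrees $0$ and $1$ force $\lambda=0$ and $\xi=r_1$. The condition becomes
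$$
r'\Bigl(1+\sum J_\beta e^{\beta\cdot t}\Bigr)=\sum(r_1\cdot\beta)J_\beta e^{\beta\cdot t}.
$$
It says that $r'=0$ and that $r_1$ annihilates the support. This proves the first assertion.

For $a\in\mathbb Z^h$ we have $J(t+2\pi ia)=e^{2\pi ia}J(t)$. Hence $\mathfrak s$ is stable under conjugation by $e^{2\pi ia}$, and so under the commuting nilpotent operators $\operatorname{ad}a$, $a\in R_1$. If $\mathfrak s\neq0$, it contains a non-zero $A$ commuting with $R_1$. Such an $A$ is multiplication by $r=A(1)$, and $r$ has no component of degree $0$ because $A$ is traceless. By the computation above, $r$ is a non-zero element of $R_1$ annihilating the support. ∎

**Lemma 2.** *If $n=2h+2$ and the monodromy group of a period system is Zariski dense in $Sp_n$, then $\mathfrak s=0$.*

*Proof.* As an $Sp_n$-module, $\mathfrak{sl}_n=\mathfrak{sp}_n\oplus W$, where the summands are irreducible and non-isomorphic, and $[W,W]=\mathfrak{sp}_n$. So every non-zero invariant subalgebra contains $\mathfrak{sp}_n$. But $Sp_n$ is transitive on $\mathbb P^{n-1}$, whose dimension exceeds $h$. ∎

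The next lemma adapts to period maps an idea of Gromov [Gr]: a local equivalence of rigid structures is detected by a finite jet, and is therefore an algebraic condition. For curves in projective space, this is the role of the classical differential invariants of Halphen and Wilczynski [W].

Let $S$ be a finite disjoint union of period systems with the same $h$ and $n$, each with $\mathfrak s=0$. For $x\in S$, let $Y_x$ be the solution with $Y_x(x)=1$, put $p_x=[Y_xe]$, and let $\Lambda_x$ be the germ of the image of $p_x$ at $[e]$. The set
$$
Z=\{(x,y,g)\in S\times S\times GL_n:\ ge=e,\ g\Lambda_x=\Lambda_y\}
$$
is a groupoid over $S$.

The Taylor coefficients of $Y_x$ at $x$ are regular functions of $x$. So the $k$th infinitesimal neighbourhood $j_k(x)$ of $[e]$ in $\Lambda_x$ defines a morphism from $S$ to a Hilbert scheme of points of $\mathbb P^{n-1}$.

**Lemma 3.** (a) *The set $Z$ is Zariski closed. For large $k$ it is defined by $ge=e$ and $g\,j_k(x)=j_k(y)$.*

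(b) *Through each $(x,y,g)\in Z$ passes a holomorphic family $(x',\varphi(x'),g(x'))\in Z$, where $\varphi=p_y^{-1}\circ g\circ p_x$ is locally biholomorphic and*
$$
Y_y(\varphi(x'))\,g(x')=c(x')\,g\,Y_x(x')
\tag{5}
$$
*for a scalar function $c$.*

(c) *Both projections $Z\to S$ have finite fibres.*

*Proof.* (a) The conditions $g\,j_k(x)=j_k(y)$ define a decreasing chain of closed sets with intersection $Z$. The chain stabilizes.

(b) We have $p_{x'}=Y_x(x')^{-1}p_x$, and similarly near $y$. Define $g(x')$ by (5), choosing $c(x')$ so that $g(x')e=e$.

(c) By symmetry it suffices to consider the first projection. An infinite fibre over $x$ would contain a non-constant holomorphic arc $(y(s),g(s))$. Put $y=y(0)$, let $\Lambda$ be the image under $p_y$ of a small ball about $y$, and set
$$
\gamma(s)=Y_y(y(s))\,g(s)\,g(0)^{-1}.
$$
Then $\gamma(0)=1$, and $\gamma(s)$ carries the germ of $\Lambda$ at $[e]$ to its germ at $p_y(y(s))$. By the identity theorem, $\gamma(s)$ maps a fixed neighbourhood of $[e]$ in $\Lambda$ into $\Lambda$ for all small $s$. Thus $\gamma'(s)\gamma(s)^{-1}$ is tangent to $\Lambda$, and is scalar since $\mathfrak s=0$. So $\gamma(s)$ is scalar. This gives $y(s)=y$ and then $g(s)=g(0)$, a contradiction. ∎

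**Proposition 1.** *Let $S_1$ be a period system with $\mathfrak s=0$. There are a period system $S_0$ of dimension $h$ and a dominant rational map $\pi_1\colon S_1\to S_0$ such that the period maps of $S_1$ are those of $S_0$ composed with $\pi_1$, and such that the following holds.*

*Let $S_2$ be a period system, and let $\varphi$ be a biholomorphism between open subsets of $S_1$ and $S_2$ with $p_2\circ\varphi=p_1$. Then the period maps of $S_2$ factor in the same way through a dominant rational map $\pi_2\colon S_2\to S_0$, and $\pi_2\circ\varphi=\pi_1$. In particular, $\varphi$ is algebraic.*

*Proof.* Let $S$ be either $S_1$ or $S_1\sqcup S_2$. By Lemma 3, each component of $Z$ has dimension $h$ and dominates a component of $S$ under each projection.

Call a subset of $S$ saturated if it contains $y$ whenever it contains $x$ and $(x,y,g)\in Z$. The saturation of a closed set of dimension less than $h$ is constructible of dimension less than $h$, by (c). Its closure is again saturated, by (b). So we may delete any such set together with the closure of its saturation. In particular, we may assume that $Z\to S$ is finite and étale. Then $Z$ coincides locally with the families in (b).

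On a component of $Z$ contained in $\{x=y\}$ we have $\varphi=\mathrm{id}$. There $g$ fixes every point of $\Lambda_x$. Since $\Lambda_x$ is irreducible and spans, $g$ is scalar, so $g=1$. The other components meet $\{x=y\}$ in smaller dimension, and we delete these intersections. Now $g=g(x,y)$ is determined by $x$ and $y$, and $Z$ is an equivalence relation $x\sim y$.

If $S=S_1\sqcup S_2$, the component of $Z$ that contains the graph of the given $\varphi$ maps onto both $S_1$ and $S_2$. So every class meets both. In either case all classes have the same finite cardinality $d$.

Sending $x$ to its class defines a morphism to the $d$th symmetric power of $S$, which we may assume quasi-projective. Let $S_0$ be a smooth dense open part of the image, and let $\pi$ be the resulting rational map $S\to S_0$. Its general fibres are the classes.

It remains to descend $\Omega$. Fix $x_0\in S$. Choose a rational matrix function $C$ with $Ce=e$ that takes the value $g(x_0,y)$ at every $y\sim x_0$, and put
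$$
B(x)=\frac1d\sum_{y\sim x}g(y,x)\,C(y).
$$
This function is rational, and it satisfies
$$
B(x_0)=1,\qquad Be=e,\qquad g(x,x')B(x)=B(x')\quad\text{for }x\sim x'.
$$
After replacing $Y$ by $YB$, we therefore have $g(x,y)=1$ identically. Make $\Omega$ traceless. Then (5) shows that $\Omega$ is invariant under all the local maps in (b). Hence $\Omega=\pi^*\Omega_0$ for a rational matrix $\Omega_0$, which makes $S_0$ a period system.

Finally, the classes of $S_1\sqcup S_2$ cut out on $S_1$ the classes of $S_1$ alone. So the two constructions give birational quotients with the same period maps. Since $x\sim\varphi(x)$, we have $\pi_2\circ\varphi=\pi_1$. ∎

## 4. Uniqueness of the mirror

Two mirrors of the same series satisfy $p_2\circ\varphi=p_1$ locally, with $\varphi=z_2\circ z_1^{-1}$. So Lemma 1 and Proposition 1 give the following result, valid for any algebra $R$.

**Proposition 2.** *Suppose that a series* (3) *has a mirror and that its support spans $\mathbb C^h$. Then it has a mirror $(S_0,z_0)$ such that every mirror $(S,z)$ admits a dominant rational map $\pi\colon S\to S_0$ with $\pi\circ z=z_0$. The period maps of $S$ are the pull-backs of those of $S_0$.*

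*Proof of Theorem 1.* The Wronskian system of $D$, with the map $z(e^t)$, is a mirror of $J$. The support is non-empty, so it spans $\mathbb C$, and Proposition 2 applies. By Lüroth's theorem, $\mathbb C(S_0)=\mathbb C(u)$.

Let $Y$ be a solution of the system on $S_0$. The $u$-derivatives of $Ye$ have the form $Yv_k$ with $v_k\in\mathbb C(u)^n$. So the $n$ linearly independent components of $Ye$ form a fundamental system of an operator $D_0$ of order $n$ over $\mathbb C(u)$. This operator has the required property, and $\pi_1=\pi_2\circ\varphi$. Taking Wronskians in (2), we get
$$
W_1(z)=m(z)^n\,\varphi'(z)^{n(n-1)/2}\,W_2(\varphi(z)),
$$
which proves the assertion about $m$. ∎

*Remark.* For the quintic, $D_0$ is the hypergeometric operator itself. Indeed, the projective local monodromies at the points of one fibre of $\pi$ are powers of conjugates of one matrix. The hypergeometric operator has a single unipotent block only at $z=0$, and a transvection only at $z=5^{-5}$; its other local monodromies are finite. So $\pi$ is totally ramified at these two points, and unramified elsewhere by the Riemann–Hurwitz formula. If $\deg\pi>1$, the fibre through $\infty$, where the monodromy has order five, would contain a point with trivial monodromy. This is impossible.

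Thus every operator that yields the curve counts of the quintic is a rational pull-back of the hypergeometric one, up to a common factor of the solutions.

For geometric mirrors of threefolds the spanning condition is automatic. To see this we use three facts about a polarized integral variation of Hodge structure on a smooth algebraic variety. Let $G$ be the identity component of the Zariski closure of its monodromy group.

- The group $G$ is semisimple [D], [An].
- At a very general point, $G$ is normalized by the Mumford–Tate group [An, Theorem 1].
- If the monodromy is finite, the Hodge filtration is flat. This is a case of the theorem of the fixed part [Sc].

A dichotomy of the following kind appears in the physics literature [Ce].

**Proposition 3.** *If a series of threefold type has a geometric mirror, then either all $N_\beta$ vanish or $G=Sp_{2h+2}$.*

*Proof.* Let $Q$ be the polarization, and let $\mathfrak g\subset\mathfrak{sp}(R,Q)$ be the Lie algebra of $G$. For $a\in\mathbb Z^h$, a general path from $t$ to $t+2\pi ia$ gives a loop in $S$. Its monodromy is $e^{2\pi ia}$ times a root of unity. Hence $R_1\subset\mathfrak g$.

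Every non-zero $G$-submodule of $R$ contains a non-zero vector killed by $R_1$. By Poincaré duality it contains the line $R_3$. As $G$ is semisimple, $R$ is irreducible.

At a very general point, the Hodge grading operator normalizes $\mathfrak g$. Derivations of $\mathfrak g$ are inner, so by Schur's lemma this operator is a scalar plus a semisimple element of $\mathfrak g$ with rational eigenvalues. Its top eigenspace is the line $F^3$, which is therefore a highest weight line for some Borel subgroup. It follows that the image of $[J]$ lies in the closed $G$-orbit $O\subset\mathbb P(R)$.

Let $v$ be a highest weight vector, of weight $\lambda$. The linear form $A\mapsto Q(Av,v)$ on $\mathfrak g$ can be non-zero only on the weight space of weight $-2\lambda$.

Suppose that $2\lambda$ is not a root. Then this form vanishes, and
$$
2Q(Av,Bv)=Q([A,B]v,v)=0\qquad\text{for all }A,B\in\mathfrak g .
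$$
So $\mathfrak gv$ is isotropic, and $\dim O\le h$. The image of $[J]$ is then open in $O$, whence $R_1\subset\mathfrak g\subset\mathfrak s$. By Lemma 1, all $N_\beta$ vanish.

Suppose that $2\lambda$ is a root. Then $\mathfrak g$ is simple, since it acts faithfully. A root that is twice a weight is a long root of a system of type $C$. So $\mathfrak g$ is symplectic and $R$ is its standard representation. ∎

**Theorem 2.** *Let $X$ be a Calabi–Yau threefold with at least one non-zero genus zero Gromov–Witten invariant, and suppose that $X$ has a geometric mirror. Then:*

(a) *the classes $\beta$ with $N_\beta\ne0$ span $H_2(X,\mathbb Q)$;*

(b) *all mirrors of $X$, geometric or not, are pull-backs of one mirror $S_0$, as in Proposition 2;*

(c) *for any two geometric mirrors, the Zariski closure of the image of $(z_1,z_2)$ in $S_1\times S_2$ has dimension $h$, and the two rational variations of Hodge structure become isomorphic on a finite cover of a dense open part of it.*

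*The same holds for any series of threefold type with non-empty support and a geometric mirror.*

*Proof.* Proposition 3 and Lemma 2 give $\mathfrak s=0$. So (a) follows from Lemma 1, and (b) from Proposition 2.

By (b), the closure in (c) has dimension $h$. On it the two period maps agree. The two monodromy representations therefore differ by a character, which has finite order because both are symplectic. On a finite cover we obtain an isomorphism of complex local systems that preserves $F^3$.

This isomorphism preserves $F^2$, which is spanned by $F^3$ and its first derivatives. By irreducibility it preserves the polarization up to a factor, and so it preserves $F^1=(F^3)^\perp$. The space of homomorphisms between the two local systems is one-dimensional and defined over $\mathbb Q$. A multiple of our isomorphism is thus rational. ∎

Proposition 1 also applies to families with no point of maximally unipotent monodromy. Recall that the Weil–Petersson metric has the local potential $-\log\bigl(iQ(p,\bar p)\bigr)$.

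**Corollary 1.** *Let $S_1,S_2$ be period systems given by variations of Hodge structure with Hodge numbers $(1,h,h,1)$, and let the monodromy of $S_1$ be Zariski dense in $Sp_{2h+2}$. Then every holomorphic isometry $\varphi$ between open subsets of $S_1$ and $S_2$, for the Weil–Petersson metrics, is algebraic.*

*Proof.* We use Calabi's polarization argument [Ca]. Locally $Q_1(p_1,\bar p_1)=Q_2(w,\bar w)$, where $w=c\cdot(p_2\circ\varphi)$ for a holomorphic unit $c$. Separating holomorphic and antiholomorphic variables, we get
$$
Q_1\bigl(p_1(x),\overline{p_1(y)}\bigr)=Q_2\bigl(w(x),\overline{w(y)}\bigr).
$$
The components of $p_1$ are linearly independent, so those of $w$ span the same space of functions. Thus $p_2\circ\varphi=p_1$ after a constant change of basis. Now apply Lemma 2 and Proposition 1. ∎

## 5. Independence of different couplings

Let $J^{(1)},\dots,J^{(m)}$ be series of threefold type in the same variables $t_1,\dots,t_h$, on a common tube. Let $\Phi_1,\dots,\Phi_m$ be their prepotentials. Throughout this section we assume that each series satisfies one of two conditions:

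- it has non-empty support and a geometric mirror; or
- $h=1$, and it comes from a fourth order Calabi–Yau operator whose monodromy is Zariski dense in $Sp_4$.

In both cases there is a mirror $(S_i,z_i)$ for which $\Omega_i$ has values in $\mathfrak g=\mathfrak{sp}_{2h+2}$ and the monodromy is Zariski dense in $G=Sp_{2h+2}$. In the first case this is Proposition 3. In the second, we take a symplectic frame for the flat alternating form given by self-duality [Bo, Section 3.1].

We choose solutions $Y_i$ with values in $G$, so that $J^{(i)}$ is proportional to $M_iY_ie$ for a constant matrix $M_i$. Put
$$
N=\dim G=(h+1)(2h+3).
$$
Let $S\subset\prod S_i$ be the smooth part of the Zariski closure of the image of $(z_1,\dots,z_m)$. We shall use the fact that a dominant morphism of smooth irreducible varieties maps the fundamental group onto a subgroup of finite index.

**Proposition 4.** *If the $\Phi_i$ are pairwise non-proportional, the monodromy of $(Y_1,\dots,Y_m)$ on $S$ is Zariski dense in $G^m$.*

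*Proof.* The Lie algebra of the Zariski closure maps onto each factor $\mathfrak g$. Suppose that it is not $\mathfrak g^m$. By the Goursat–Ribet lemma [R], its projection to some pair of factors, say the first two, is the graph of an automorphism of $\mathfrak g$. This automorphism is inner. Let $S'$ be the smooth part of the closure of the image of $(z_1,z_2)$.

We claim that $\dim S'=h$. Otherwise a general fibre of $S'\to S_1$ contains a curve, which we may regard as a curve in $S_2$. On it $Y_1$ has trivial monodromy, and hence $Y_2$ has finite monodromy. For $h=1$ this is absurd, since the curve is dense in $S_2$. For a geometric mirror it makes $p_2$ constant on the curve, although $p_2$ is an immersion. This proves the claim.

The image of $(z_1,z_2)$ thus contains an open subset of $S'$. Pass to a finite cover of $S'$ and multiply $Y_2$ on the left by a constant element of $G$. We may then assume that $Y_1$ and $Y_2$ have the same monodromy representation, which is still Zariski dense in $G$.

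Put $v_i=Y_ie$. The first two components of $J^{(1)}$ and of $J^{(2)}$ are $1$ and $t_1$. So there are two pairs of independent linear forms, $\ell_0,\ell_1$ and $\ell_0',\ell_1'$, such that $\ell_1(v_1)/\ell_0(v_1)=t_1=\ell_1'(v_2)/\ell_0'(v_2)$. Continue this identity along loops. At each point of our open subset we obtain
$$
\ell_1(\gamma v_1)\,\ell_0'(\gamma v_2)=\ell_0(\gamma v_1)\,\ell_1'(\gamma v_2)
\qquad\text{for all }\gamma\in G .
\tag{6}
$$

Suppose that $v_1$ and $v_2$ are not proportional at some point. Let $Q$ be the symplectic form and put $c=Q(v_1,v_2)$. Fix a general value $v$ of $\gamma v_1$. By Witt's theorem, $\gamma v_2$ runs through a dense subset of the affine hyperplane $\{w:Q(v,w)=c\}$. By (6), the non-zero linear form $\ell_1(v)\ell_0'-\ell_0(v)\ell_1'$ vanishes on this hyperplane.

This is impossible if $c\ne0$. If $c=0$, it shows that $Q(v,\cdot)$ lies in the span of $\ell_0'$ and $\ell_1'$ for general $v$. That is also impossible, because $2h+2\ge4$.

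So $v_1$ and $v_2$ are everywhere proportional, and (6) becomes the identity of polynomials $\ell_1\ell_0'=\ell_0\ell_1'$. Hence $\ell_0'$ is a multiple of $\ell_0$. It follows that $J^{(2)}=MJ^{(1)}$ for a constant invertible linear map $M$.

Compare the expansions (3). The terms with $\beta=0$ give $Me^t=e^t$, so $M$ is an isomorphism of graded algebras that is the identity in degree one. The other terms give $MJ^{(1)}_\beta=J^{(2)}_\beta$. Write $M\,\mathrm{pt}=\kappa\,\mathrm{pt}$. The components of degree three show that the cubic form and all the numbers $N_\beta$ of $J^{(2)}$ are $\kappa$ times those of $J^{(1)}$. Thus $\Phi_2=\kappa\Phi_1$, contrary to the assumption. ∎

We work with germs of meromorphic functions of $t$ at a general point. Let $E_i$ be the field generated by the pull-back of $\mathbb C(S_i)$ and the entries of $Y_i$. It contains $t_1,\dots,t_h$. It also contains their Jacobian matrix with respect to a transcendence basis of $\mathbb C(S_i)$, so it is stable under all $\partial_a$. Clearly
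$$
\operatorname{trdeg}_{\mathbb C(t)}E_i\le N .
\tag{7}
$$
Angle brackets below denote the field generated by the given functions and all their derivatives.

**Lemma 4.** *The field $E_i$ is an algebraic extension of $\mathbb C(t)\langle\Phi_i\rangle$.*

*Proof.* By (4), the field $\mathbb C(t)\langle\Phi_i\rangle$ is generated by the components of $J^{(i)}$ and their derivatives, so it lies in $E_i$. By Lemmas 2 and 3, the morphism $(x,Y)\mapsto M_iY\,j_k(x)$ on $S_i\times G$ has finite fibres for large $k$. It sends $(z_i(t),Y_i(t))$ to the $k$-jet of the image of $[J^{(i)}]$. This jet is defined over $\mathbb C(t)\langle\Phi_i\rangle$. ∎

The proof of the last theorem uses Ax's method of invariant differentials [Ax], in the version with connection forms due to Blázquez-Sanz, Casale, Freitag and Nagloo [BCFN]. We include the argument.

**Theorem 3.** *If $\Phi_1,\dots,\Phi_m$ are pairwise non-proportional, then*
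$$
\operatorname{trdeg}_{\mathbb C(t,q)}\mathbb C(t,q)\langle\Phi_1,\dots,\Phi_m\rangle=m\,(h+1)(2h+3).
$$
*Each prepotential alone gives a field of transcendence degree $(h+1)(2h+3)$, so these $m$ fields are algebraically independent over $\mathbb C(t,q)$.*

*Proof.* Let $E$ be the compositum of the fields $E_i$ and $\mathbb C(q)$. In the space of Kähler differentials of $E/\mathbb C$, consider
$$
\omega_i=(dY_i-Y_i\Omega_i)Y_i^{-1},\qquad \eta_a=\frac{dq_a}{q_a}-dt_a .
$$
The form $\omega=(\omega_1,\dots,\omega_m)$ has values in $\mathfrak g^m$.

Let $W$ be a smooth variety with function field $E$ on which all these data are regular. It dominates $S$. On $W$, the tuple $Y=(Y_i)$ is single-valued. Let $\widehat Y$ be a local solution on $W$ of the pulled-back system, and put $U=Y\widehat Y^{-1}$. Then $\omega=dU\,U^{-1}$, and hence $d\omega=\omega\wedge\omega$.

All the forms $\omega$ and $\eta_a$ vanish on the derivations $\partial_b$. By Cartan's formula, their Lie derivatives along the $\partial_b$ vanish too. Consequently, any family of constant linear combinations of their components that is independent over $\mathbb C$ is independent over $E$. Indeed, differentiating a shortest relation with one coefficient equal to $1$ shows that all its coefficients are constant.

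We first show that the $mN$ components of $\omega$ are independent. Let $\mathfrak a\subset\mathfrak g^m$ be the smallest subspace in which $\omega$ takes values. The components of $\omega$ in a basis of $\mathfrak a$ are independent over $\mathbb C$, hence over $E$. So the equation $d\omega=\omega\wedge\omega$ shows that $\mathfrak a$ is a Lie subalgebra.

As $dU\,U^{-1}$ has values in $\mathfrak a$, a conjugate of the monodromy group of $\widehat Y$ lies in the connected Lie subgroup with Lie algebra $\mathfrak a$. This monodromy group is Zariski dense in $G^m$, by Proposition 4. Thus $\mathfrak a$ is an ideal, that is, a product of some of the factors. By density again, $\mathfrak a=\mathfrak g^m$.

Suppose now that $\sum c_a\eta_a=\ell(\omega)$ with $c_a\in\mathbb C$ and a linear form $\ell$ on $\mathfrak g^m$. Applying $d$ gives $\ell(\omega\wedge\omega)=0$. So $\ell$ vanishes on all brackets, and $\ell=0$. Then $\sum c_a\,dq_a/q_a$ is exact. Taking residues on a smooth projective model of $E$, we find that
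$$
\sum_a c_a\operatorname{ord}_P q_a=0
$$
for every prime divisor $P$. The vectors $(\operatorname{ord}_Pq_a)_a$ span $\mathbb Q^h$, because no non-trivial monomial in the $q_a$ is constant. Hence all $c_a$ are zero.

We have found $mN+h$ differentials that are independent over $E$ and annihilate the $h$ independent derivations $\partial_b$. Therefore
$$
\operatorname{trdeg}_{\mathbb C}E\ge mN+2h .
$$
By (7), equality holds, and each $E_i$ contributes exactly $N$ over $\mathbb C(t,q)$. Lemma 4 completes the proof. ∎

For $h=1$ we have $N=10$. The functions $\Phi_i,\Phi_i',\dots,\Phi_i^{(9)}$ then form a transcendence basis of the $i$th field, and we obtain the following statement. Its case $m=1$, for the quintic, is due to Zudilin [Z].

**Corollary 2.** *Let $K_1,\dots,K_m$ be distinct Yukawa couplings, normalized by $K_i(0)=1$, of fourth order Calabi–Yau operators whose monodromy is Zariski dense in $Sp_4$. Then the $7m+2$ functions*
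$$
q,\qquad \log q,\qquad \Bigl(q\frac d{dq}\Bigr)^jK_i(q)\quad(1\le i\le m,\ 0\le j\le6)
$$
*are algebraically independent over $\mathbb C$.*

Finally, the uniqueness in Theorems 1 and 2 is not affected if finitely many invariants are unknown.

**Corollary 3.** *Under the assumptions of this section, if $J^{(1)}$ and $J^{(2)}$ have the same $N_\beta$ for all but finitely many $\beta$, then $\Phi_1=\Phi_2$. In particular, their cubic forms agree and their mirrors are pull-backs of a common one.*

*Proof.* The difference $\Phi_1-\Phi_2$ lies in $\mathbb C(t,q)$. By Theorem 3 with $m=2$, we have $\Phi_2=\kappa\Phi_1$ for a constant $\kappa$. If $\kappa\ne1$, then $\Phi_1\in\mathbb C(t,q)$, which contradicts Theorem 3 with $m=1$. The last assertion follows from Lemmas 1 and 2 and Proposition 2. ∎
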